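# Implementation in Undominated Strategies Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the question, going back to Börgers and Jackson, of which social choice correspondences can be implemented in undominated strategies by bounded mechanisms. We replace dominance by explicit lists of rational actions and unravel a mechanism into a product of trees. For linear preferences, this gives a necessary and sufficient condition for partial implementation. We then prove that no characterization of partial or full implementation can be decidable. With two agents and two linear preference orders each, implementability is $\Pi^0_1$-complete for bounded mechanisms and $\Sigma^0_1$-complete for finite ones. It is also undecidable when at most two outcomes are acceptable at each profile, even if lotteries and dominance by mixed strategies are allowed.

**Keywords:** Mechanism Design; Dominance; Undecidability

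## 1 Introduction

Implementation theory asks which social goals can be achieved by a game form whose designer does not know the agents' preferences. The answer depends on how the agents are assumed to play. For dominant strategies, the revelation principle reduces the basic question to strategy-proofness. For Nash equilibrium, there is a full characterization [13] and a procedure for checking it [18].

A much weaker assumption is that agents merely avoid dominated strategies. Jackson [7] showed that this notion becomes almost vacuous if infinite chains of ever better strategies are allowed. He therefore required mechanisms to be *bounded*: each dominated strategy must be dominated by an undominated one. Characterizing the correspondences that such mechanisms implement has been an open problem since his work and that of Börgers [4]; see [15, 16].

In this paper we show that the problem has no effective solution. The main results are:

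- a necessary and sufficient condition for partial implementation by bounded mechanisms under linear preferences (Theorem 1);
- $\Pi^0_1$-completeness for bounded mechanisms and $\Sigma^0_1$-completeness for finite ones, for both full and partial implementation, with two agents and two types each (Theorem 2);
- a correspondence implementable by a bounded mechanism but by no finite one, and the absence of any computable bound on mechanism size (Corollary 1);
- undecidability on the unrestricted domain and for iterated dominance (Corollaries 2 and 3);
- undecidability for correspondences with at most two outcomes per profile, with or without randomization (Theorem 3).

Our method comes from the work of Li, Lorini and Mittelmann [11] on logics of rational capability. They replace the property of being undominated by an explicit mark, work in tree-like models, and realize marked *blueprints* as actual games. Their models have a single preference profile, which can be chosen to fit the marks. A mechanism must serve several prescribed profiles at once. As a result, each agent acquires a tree of its own, and the product of two such trees can carry a computation.

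Section 2 reviews earlier work and Section 3 fixes the framework. Section 4 contains the characterization and the embedding of the domino problem. Section 5 treats two outcomes and randomization. Full proofs are in Appendices A–E.

## 2 Related work

Jackson [7] proved that implementation by bounded mechanisms requires *strategy-resistance*, which for functions amounts to strategy-proofness. Yamashita [20] used chains of dominance relations to bound the performance of auctions and trading mechanisms. Babaioff, Lavi and Pavlov [1] used undominated strategies to design approximation mechanisms.

On the side of sufficiency, Mukherjee, Muto, Ramaekers and Sen [16] implemented the Pareto correspondence, answering a question of Börgers [4]. Further sufficient conditions appear in [17]. Mukherjee, Muto and Ramaekers [15] obtained a complete characterization for *partially honest* agents. That result changes the agents' preferences and so does not cover the original problem.

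We use the undecidability theorems of Berger [2], Gurevich and Koryakov [6], and Minsky [12]. Height functions and tiles obeying an arithmetic balance are familiar in tiling theory [10, 19]. The modular sum in our mechanisms is the classical modulo game [8], which is also used in [11].

The closest result is due to Carroll [5]. He showed that, with two agents and two types each, an implementable correspondence may need arbitrarily many strategies. This excludes a revelation principle, but it is compatible with a computable bound in the number of outcomes and with a decidable characterization. We exclude both in the same setting. Following chains of dominating strategies is an established technique [5, 7, 20]. Our contribution is to show that the resulting constraints are also sufficient and that they can simulate computation.

## 3 Framework

In this section we define instances and mechanisms, and then introduce dominance and implementation.

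### 3.1 Preliminaries

The agents are $1,\dots,n$.

**Definition 1 (Instance).** An instance consists of:

- a finite non-empty set $A$ of outcomes;
- for each agent $i$, a finite non-empty set $\Theta_i$ of types, with pairwise distinct total preorders $\preceq_{i,\theta}$ on $A$ for $\theta\in\Theta_i$;
- a correspondence $F:\prod_i\Theta_i\to 2^A\setminus\{\emptyset\}$.

We denote the instance by $F$. It is *linear* if all its preorders are linear orders.

**Definition 2 (Mechanism).** A mechanism consists of non-empty action sets $S_1,\dots,S_n$ and a function $g:\prod_iS_i\to A$. It is *finite* if every $S_i$ is finite.

We write $g(s,r)$ for the outcome when a given agent $i$ plays $s$ and the others play $r\in S_{-i}$.

### 3.2 Adding dominance

**Definition 3 (Dominance).** Let $s,s'\in S_i$ and $\theta\in\Theta_i$. For type $\theta$, we say that:

- $s'$ *covers* $s$ if $g(s,r)\preceq_{i,\theta}g(s',r)$ for all $r\in S_{-i}$;
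- $s'$ *dominates* $s$ if $s'$ covers $s$ and $s$ does not cover $s'$;
- $s'$ *strictly dominates* $s$ if $g(s,r)\prec_{i,\theta}g(s',r)$ for all $r\in S_{-i}$.

The set of undominated actions is $U_i(\theta)$. A mechanism is *bounded* if, for each agent and type, every dominated action is dominated by an undominated one.

Equivalently, a mechanism is bounded if every action is covered by an undominated one. Finite mechanisms are bounded.

**Definition 4 (Implementation).** A mechanism *fully implements* $F$ if
$$g\big(U_1(\theta_1)\times\dots\times U_n(\theta_n)\big)=F(\theta_1,\dots,\theta_n)$$
for every profile of types. It *partially implements* $F$ if this holds with $\subseteq$ in place of $=$.

The *strict variant* uses strict dominance in the definitions of $U_i(\theta)$ and boundedness. We use it only where stated.

**Example 1 (Modulo game).** Two agents with linear preferences each name a bit and an outcome. Agent 1's outcome is selected if the bits agree, and agent 2's otherwise. An action is undominated exactly when it names the agent's favourite outcome. The mechanism thus fully implements the correspondence that selects both favourites.

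**Fact 1.** A bounded mechanism partially implements $F$ iff it fully implements one of the finitely many non-empty-valued subcorrespondences of $F$.

Hence, in any class of instances closed under subcorrespondences, undecidability passes from partial to full implementation.

## 4 Tree-like blueprint property and embedding

We first reduce partial implementation to a labelling problem on a product of trees. We then embed the domino problem into the product of two branches.

### 4.1 Tree-like blueprint property

The next definition adapts the rationality lists of [11] to several types.

**Definition 5 (Blueprint).** A blueprint for $F$ is a mechanism together with sets $L_i(\theta)\subseteq S_i$, for each $i$ and $\theta\in\Theta_i$, such that:

- **(B1)** $g\big(\prod_iL_i(\theta_i)\big)\subseteq F(\theta_1,\dots,\theta_n)$ for every profile of types;
- **(B2)** for each $i$ and $\theta$, every $s\in S_i$ is covered for type $\theta$ by some $c_{i,\theta}(s)\in L_i(\theta)$.

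Let $\Theta_i^+$ be the set of non-empty words over $\Theta_i$. A *tree-like blueprint* is a function $h:\prod_i\Theta_i^+\to A$ such that, for all arguments, all $i$ and all $\theta\in\Theta_i$:

- **(T1)** $h(w_1,\dots,w_n)\in F(\mathrm{last}(w_1),\dots,\mathrm{last}(w_n))$;
- **(T2)** $h(w_i,w_{-i})\preceq_{i,\theta}h(w_i\theta,w_{-i})$.

This is a blueprint in which $L_i(\theta)$ consists of the words ending in $\theta$.

**Fact 2.** A bounded mechanism that partially implements $F$, in either variant, is a blueprint for $F$ with $L_i(\theta)=U_i(\theta)$.

A blueprint need not be bounded. Appendix A repairs this by adding limit actions for one agent at a time, which leaves the other agents' covering relations unchanged.

**Theorem 1.** *For a linear instance $F$, the following are equivalent:*

1. *a bounded mechanism partially implements $F$;*
2. *$F$ has a blueprint;*
3. *$F$ has a tree-like blueprint;*
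4. *for every $k$, conditions (T1) and (T2) can be met on the words of length at most $k$.*

*Moreover, a finite mechanism partially implements $F$ iff $F$ has a finite blueprint.*

The condition is decidable in two simple cases. If $F$ is single-valued, (T1) determines $h$ and (T2) is strategy-proofness. If only one agent has several types, we can fix a listed action for each other agent and merge actions with equal outcomes, so that at most $|A|$ actions are needed. Theorems 2 and 3 show that undecidability begins immediately beyond these cases.

### 4.2 Embedding

**Definition 6 (Domino system).** A domino system is a triple $D=(T,H,V)$ with $T=\{0,\dots,m-1\}$, $m\ge1$, and $H,V\subseteq T^2$. For $Z=\mathbb Z$ or $Z=\mathbb Z_k$, a *tiling* of $Z^2$ is a map $t:Z^2\to T$ such that, for all $x,y$,
$$(t(x,y),t(x+1,y))\in H\quad\text{and}\quad(t(x,y),t(x,y+1))\in V.$$
It is *periodic* if $Z=\mathbb Z_k$. Doubling $k$ if necessary, we take $k$ to be even.

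We use the following known results [2, 6]; see also [3, 9]. The systems that tile $\mathbb Z^2$ form a $\Pi^0_1$-complete set. Those with a periodic tiling form a $\Sigma^0_1$-complete set. No decidable set contains all systems with a periodic tiling and excludes all systems with no tiling.

The obstacle to an embedding is that dominance imposes inequalities, whereas tiles must match exactly. We give the outcomes a conserved quantity, which forces almost all of the inequalities to be equalities.

Given $D$, we define an instance $F_D$ with two agents and $\Theta_1=\Theta_2=\mathbb Z_2$. Put $K=m^2$. Each outcome has a *class* $(\theta,\tau)\in\mathbb Z_2^2$ and four integers $\mathrm{in}_1,\mathrm{out}_1,\mathrm{in}_2,\mathrm{out}_2$. The four classes are disjoint, and each contains two kinds of outcome.

*Blocks.* Class $(\theta,\tau)$ has one block for each $2\times2$ pattern $P:\{0,1\}^2\to T$ that respects $H$ and $V$. With $z_{xy}=m^{(\theta+\tau+x+y)\bmod2}\,P(x,y)$, its numbers are
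$$\mathrm{in}_1=z_{01}-z_{00},\quad \mathrm{out}_1=z_{11}-z_{10},\quad \mathrm{in}_2=z_{00}-z_{10},\quad \mathrm{out}_2=z_{01}-z_{11}.$$
All four lie strictly between $-K$ and $K$.

*Auxiliary outcomes.* Each class has five further outcomes, with $\mathrm{out}_1=\mathrm{out}_2=-K$ and the following values.

| | $\alpha_1$ | $\beta_1$ | $\alpha_2$ | $\beta_2$ | $\gamma$ |
|---|---|---|---|---|---|
| $\mathrm{in}_1$ | $K$ | $2K$ | $-5K$ | $-5K$ | $-5K$ |
| $\mathrm{in}_2$ | $-5K$ | $-5K$ | $K$ | $2K$ | $-5K$ |

Let $F_D(\theta,\tau)$ be the set of all outcomes of class $(\theta,\tau)$. Type $\theta$ of agent $i$ ranks outcomes by
$$u_{i,\theta}(a)=\begin{cases}2\,\mathrm{in}_i(a)+1&\text{if the $i$-th component of the class of $a$ is }\theta,\\ 2\,\mathrm{out}_i(a)&\text{otherwise.}\end{cases}$$
Ties are broken by a fixed enumeration of the outcomes. The two types of an agent have different favourite outcomes, so $F_D$ is a linear instance.

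Put $\mathrm{loss}=\mathrm{out}_1+\mathrm{out}_2-\mathrm{in}_1-\mathrm{in}_2$.

**Fact 3.**

1. Blocks have loss $0$, and auxiliary outcomes have positive loss.
2. Suppose the classes of $a$ and $a'$ have $i$-th components $\theta+1$ and $\theta$, respectively. Then $a\preceq_{i,\theta}a'$ iff $a\prec_{i,\theta}a'$ iff $\mathrm{out}_i(a)\le\mathrm{in}_i(a')$.
3. Let $a,a'$ be blocks with patterns $P,P'$. If their classes differ by $(1,0)$, then $\mathrm{out}_1(a)=\mathrm{in}_1(a')$ iff $P(1,\cdot)=P'(0,\cdot)$. If their classes differ by $(0,1)$, then $\mathrm{out}_2(a)=\mathrm{in}_2(a')$ iff $P(\cdot,1)=P'(\cdot,0)$.

The first two items follow by direct calculation. For the third, corresponding entries carry the same power of $m$, and $(p,q)\mapsto mp-q$ is injective on $T^2$.

The next lemma is proved in Appendix B. The proof follows the alternating branch in each agent's tree and shows that the total slack in a square grows at most linearly with its side.

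**Lemma 1 (Extraction).** *If $F_D$ has a blueprint, then $D$ tiles $\mathbb Z^2$. If it has a finite blueprint, then $D$ has a periodic tiling.*

For the converse, proved in Appendix C, the agents choose the two coordinates of a tiling. A modulo game ensures that every acceptable outcome occurs.

**Lemma 2 (Realization).** *If $D$ tiles $\mathbb Z^2$, then some mechanism is bounded and fully implements $F_D$ in both variants. If $D$ has a periodic tiling, the mechanism can be taken finite.*

For the upper bounds, view a mechanism as a first-order structure with sorts $S_1,\dots,S_n$ and relations $g^{-1}(a)$, $a\in A$. Since $A$ and the type sets are finite, a single sentence, computable from $F$, says that the structure is a bounded mechanism implementing $F$. First-order satisfiability is in $\Pi^0_1$ and finite satisfiability is in $\Sigma^0_1$. Together with Fact 2 and Lemmas 1 and 2, this proves our main result.

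**Theorem 2.** *Implementability by a bounded mechanism is $\Pi^0_1$-complete, and implementability by a finite mechanism is $\Sigma^0_1$-complete. This holds for full and for partial implementation, and also in the strict variant. Hardness holds for linear instances with two agents and two types each.*

The following consequences are proved in Appendix D.

**Corollary 1.** *Among linear instances with two agents and two types each:*

1. *some instance is fully implementable by a bounded mechanism but not even partially implementable by a finite one;*
2. *no computable function of $|A|$ bounds the size of the smallest finite implementing mechanism, when one exists;*
3. *no decidable condition is both necessary for full implementation by finite mechanisms and sufficient for partial implementation by bounded mechanisms.*

**Corollary 2.** *Fix $n\ge2$, and let each $\Theta_i$ consist of all linear orders on $A$. Full and partial implementability, by finite or by bounded mechanisms, remain undecidable.*

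For *iterated* dominance, fix a profile of types and repeatedly delete all actions that are dominated in the remaining game. Implementation is defined as before, using the surviving actions.

**Corollary 3.** *Full and partial implementability in iterated dominance, or in iterated strict dominance, by finite mechanisms are $\Sigma^0_1$-complete. Hardness holds with two agents and three types each.*

## 5 Two outcomes and randomization

The correspondence $F_D$ accepts many outcomes at each profile, and Lemma 1 concerns deterministic mechanisms. We now show that neither feature is needed for undecidability if the number of types may grow.

**Definition 7 (Randomization).** In a *cardinal* instance, each type has an integer-valued utility function on $A$. A *random* mechanism assigns a lottery over $A$ to each action profile. A *mixed action* is a finitely supported distribution on $S_i$.

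Covering and dominance are defined by expected utility. In Definition 4, the set of outcomes is replaced by the union of the supports of the lotteries. Under *mixed dominance*, an action is dominated if some mixed action dominates it, and a mechanism is bounded if every action is covered by a mixture of undominated actions.

Finite mechanisms are still bounded. Indeed, among the mixtures covering a given action, take one that maximizes the sum of its utilities over $S_{-i}$. Its support contains no dominated action.

The proof of the next theorem, in Appendix E, reads a pair of words of types as the contents of two stacks. An outcome carries one bit, and dominance propagates that bit along the computation of a counter machine.

**Theorem 3.** *Consider two-agent instances in which every value of $F$ has at most two elements. Full and partial implementability, by finite or by bounded mechanisms, are undecidable:*

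1. *for linear instances and deterministic mechanisms;*
2. *for cardinal instances, with deterministic or random mechanisms, under pure or mixed dominance.*

## 6 Conclusion

We have shown that implementation in undominated strategies by bounded mechanisms has no characterization that an algorithm can check on finite instances. For partial implementation under linear preferences, Theorem 1 gives an exact characterization by an infinite sequence of finite conditions. By Theorem 2, this sequence cannot be cut off at any computable point.

Our results leave three questions open: i) whether full implementation has a similarly simple infinite characterization; ii) whether the problem is decidable with quasi-linear preferences and unconstrained transfers; and iii) whether Corollary 3 extends to single-valued rules, as in Moulin's dominance-solvable voting schemes [14].

## References

[1] M. Babaioff, R. Lavi, E. Pavlov. Single-value combinatorial auctions and algorithmic implementation in undominated strategies. *J. ACM* 56, 2009.

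[2] R. Berger. The undecidability of the domino problem. *Memoirs of the AMS* 66, 1966.

[3] E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.

[4] T. Börgers. Undominated strategies and coordination in normalform games. *Social Choice and Welfare* 8, 1991.

[5] G. Carroll. A complexity result for undominated-strategy implementation. Working paper, Stanford University, 2014.

[6] Y. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Mathematical Journal* 13, 1972.

[7] M. O. Jackson. Implementation in undominated strategies: a look at bounded mechanisms. *Review of Economic Studies* 59, 1992.

[8] M. O. Jackson. A crash course in implementation theory. *Social Choice and Welfare* 18, 2001.

[9] E. Jeandel. The periodic domino problem revisited. *Theoretical Computer Science* 411, 2010.

[10] J. Kari. A small aperiodic set of Wang tiles. *Discrete Mathematics* 160, 1996.

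[11] Y. Li, E. Lorini, M. Mittelmann. Rational capability in concurrent games. *AAMAS*, 2025. Extended version on arXiv.

[12] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[13] J. Moore, R. Repullo. Nash implementation: a full characterization. *Econometrica* 58, 1990.

[14] H. Moulin. Dominance solvable voting schemes. *Econometrica* 47, 1979.

[15] S. Mukherjee, N. Muto, E. Ramaekers. Implementation in undominated strategies with partially honest agents. *Games and Economic Behavior* 104, 2017.

[16] S. Mukherjee, N. Muto, E. Ramaekers, A. Sen. Implementation in undominated strategies by bounded mechanisms: the Pareto correspondence and a generalization. *Journal of Economic Theory* 180, 2019.

[17] S. Mukherjee, N. Muto, A. Sen. Implementation in undominated strategies with applications to auction design, public good provision and matching. *Journal of Economic Theory*, 2024.

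[18] T. Sjöström. On the necessary and sufficient conditions for Nash implementation. *Social Choice and Welfare* 8, 1991.

[19] W. Thurston. Conway's tiling groups. *American Mathematical Monthly* 97, 1990.

[20] T. Yamashita. Implementation in weakly undominated strategies: optimality of second-price auction and posted-price mechanism. *Review of Economic Studies* 82, 2015.

## A Proof of Theorem 1

Fact 2 gives (1)⇒(2), and (3)⇒(2) is immediate. König's lemma gives (3)⇔(4).

For (2)⇒(3), choose any actions $s_i^\varepsilon\in S_i$ and put
$$s_i^{w\theta}=c_{i,\theta}(s_i^w),\qquad h(w_1,\dots,w_n)=g(s_1^{w_1},\dots,s_n^{w_n}).$$
Then (B1) gives (T1) and (B2) gives (T2). We prove (2)⇒(1) in three steps.

**Step 1: adding limits for one agent.** Fix a blueprint and an agent $i$. Give $A$ the discrete topology, so that $A^{S_{-i}}$ is compact and Hausdorff. Call $g(s,\cdot)$ the *row* of $s\in S_i$. Replace $S_i$ by the closure $\bar S_i$ of its set of rows, and each $L_i(\theta)$ by the closure $\bar L_i(\theta)$ of its set of rows. The new outcome function is $(\rho,r)\mapsto\rho(r)$.

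An element of $\bar L_i(\theta)$ agrees at any given $r$ with the row of some element of $L_i(\theta)$. Hence (B1) is preserved.

Let $j\ne i$. A comparison of two actions of $j$ against a profile containing $\rho\in\bar S_i$ involves at most two coordinates of $\rho$. Some old row agrees with $\rho$ on both. Since all old rows remain available, the covering relations of $j$ are unchanged. In particular, (B2) still holds for $j$.

For agent $i$ and type $\theta$, covering is a closed relation on $A^{S_{-i}}$. The set of elements covered by a member of $\bar L_i(\theta)$ is therefore the projection of a compact set, and so is closed. It contains all old rows, hence all of $\bar S_i$. Thus (B2) holds for $i$.

**Step 2: boundedness.** Fix $\theta\in\Theta_i$ and a non-empty chain $C\subseteq\bar S_i$ under covering. The sets $\{\rho'\in\bar S_i:\rho'\text{ covers }\rho\}$, for $\rho\in C$, are closed and have the finite intersection property. So $C$ has an upper bound. By Zorn's lemma, every action in $\bar S_i$ is covered by an undominated one.

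Now apply Step 1 to agents $1,\dots,n$ in turn. Each application preserves the action sets and covering relations of the other agents. The final blueprint is therefore a bounded mechanism.

**Step 3: implementation.** In this blueprint, let $s_i\in U_i(\theta_i)$ for each $i$, and take $s_i'\in L_i(\theta_i)$ covering $s_i$. Since $s_i$ is undominated, it also covers $s_i'$. By linearity, the two actions have the same row. Replacing $s_i$ by $s_i'$ for one agent at a time gives
$$g(s_1,\dots,s_n)=g(s_1',\dots,s_n')\in F(\theta_1,\dots,\theta_n).$$

For a finite blueprint, Step 3 applies directly. Together with Fact 2, this proves the last assertion. ∎

## B Proof of Lemma 1

Fix a blueprint and its functions $c_{i,\theta}$. Choose $s_0\in L_1(0)$ and $r_0\in L_2(0)$. For $x,y\ge0$ put
$$s_{x+1}=c_{1,(x+1)\bmod2}(s_x),\qquad r_{y+1}=c_{2,(y+1)\bmod2}(r_y),\qquad a_{x,y}=g(s_x,r_y).$$
By (B1), the class of $a_{x,y}$ is $(x,y)$ modulo 2. Define
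$$\delta_{x,y}=\big[\mathrm{in}_1(a_{x+1,y})-\mathrm{out}_1(a_{x,y})\big]+\big[\mathrm{in}_2(a_{x,y+1})-\mathrm{out}_2(a_{x,y})\big]+\mathrm{loss}(a_{x,y}).$$
By (B2) and Fact 3(1,2), all three summands are non-negative integers. Expanding the loss gives
$$\delta_{x,y}=\big[\mathrm{in}_1(a_{x+1,y})-\mathrm{in}_1(a_{x,y})\big]+\big[\mathrm{in}_2(a_{x,y+1})-\mathrm{in}_2(a_{x,y})\big].\tag{$*$}$$

Suppose $\delta$ vanishes on a set of positions. By Fact 3(1), the outcomes there are blocks, say with patterns $P_{x,y}$. By Fact 3(3), adjacent patterns agree on their overlap. Hence $t(x,y)=P_{x,y}(0,0)$ respects $H$ and $V$ on that set.

All values of $\mathrm{in}_i$ lie in $[-5K,2K]$. By $(*)$, the sum of $\delta$ over a square of side $\ell$ telescopes and is at most $14K\ell$. Given $k$, choose $d>14Kk$ and divide a square of side $kd$ into $d^2$ squares of side $k$. The total is at most $14Kkd<d^2$, so $\delta$ vanishes on one of them. Thus $D$ tiles arbitrarily large squares, and by König's lemma it tiles $\mathbb Z^2$.

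Now let the blueprint be finite. The pair $(s_x,x\bmod2)$ determines the next such pair, and likewise for $(r_y,y\bmod2)$. So there are $x_0$ and an even $k>0$ such that both sequences have period $k$ from $x_0$ onwards. By $(*)$, the sum of $\delta$ over $[x_0,x_0+k)^2$ is zero. By periodicity, $\delta_{x,y}=0$ for all $x,y\ge x_0$. The resulting map $t$ has period $k$ in both directions and induces a tiling of $\mathbb Z_k^2$. ∎

## C Proof of Lemma 2

Let $t$ tile $Z^2$, where $Z=\mathbb Z$ or $Z=\mathbb Z_k$ with $k$ even. The four classes have a common size $M$. Enumerate each class as $(e_p)_{p\in\mathbb Z_M}$.

Each agent has three kinds of action, each carrying a *mark* in $\mathbb Z_2$:

- *lines* $x\in Z$, with mark $x\bmod2$;
- *displays* $(\theta,p)\in\mathbb Z_2\times\mathbb Z_M$, with mark $\theta$;
- *pointers* $[\theta,x]\in\mathbb Z_2\times Z$, with mark $\theta$.

The class of the outcome is the pair of marks played. Within that class the outcome is given by the following table, in which agent 1 chooses the row.

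| | line $y$ | display $(\tau,q)$ | pointer $[\tau,x']$ |
|---|---|---|---|
| line $x$ | block with pattern $t(x+\cdot\,,y+\cdot)$ | $\alpha_1$ | $\beta_1$ if $x=x'$, else $\alpha_1$ |
| display $(\theta,p)$ | $\alpha_2$ | $e_{p+q}$ | $\gamma$ |
| pointer $[\theta,y']$ | $\beta_2$ if $y=y'$, else $\alpha_2$ | $\gamma$ | $\gamma$ |

The mechanism is finite when $Z$ is. We analyse type $\theta$ of agent 1; agent 2 is symmetric.

**Step 1: each line or display with mark $\theta$ is the unique best reply to some action.** Fix any $\tau$. Among outcomes whose class has second component $\tau$, the outcome $\beta_1$ of class $(\theta,\tau)$ has utility $4K+1$, and all others have utility at most $2K+1$.

A line $x$ with mark $\theta$ is the only action that yields this outcome against $[\tau,x]$. A display $(\theta,p)$ is the only action that yields it against the display $(\tau,q)$ with $e_{p+q}=\beta_1$.

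**Step 2: every other action is strictly dominated by a line with mark $\theta$.** There are three cases. The first two use Fact 3(2).

*Case 1: a line $x$ with mark $\theta+1$.* Take the line $x+1$. Against a line, the old value of $\mathrm{out}_1$ equals the new value of $\mathrm{in}_1$, by Fact 3(3). Against any other action, the old $\mathrm{out}_1$ is $-K$ and the new $\mathrm{in}_1$ is at least $K$.

*Case 2: a display or pointer with mark $\theta+1$.* Take any line with mark $\theta$. Against a line, the old $\mathrm{out}_1$ is $-K$ and the new $\mathrm{in}_1$ exceeds $-K$. Against any other action, the old $\mathrm{out}_1$ is less than $K$ and the new $\mathrm{in}_1$ is at least $K$.

*Case 3: a pointer with mark $\theta$.* It always yields $\mathrm{in}_1=-5K$, whereas a line with mark $\theta$ always yields $\mathrm{in}_1>-K$.

Thus, in both variants, $U_i(\theta)$ consists exactly of the lines and displays with mark $\theta$, and the mechanism is bounded. At types $(\theta,\tau)$, undominated actions yield only outcomes of class $(\theta,\tau)$, and pairs of displays yield all of them. Hence $F_D$ is fully implemented. ∎

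## D Proofs of Corollaries 1–3

**Corollary 1.** For item 1, take a system that tiles $\mathbb Z^2$ but has no periodic tiling [2], and apply Fact 2 and Lemmas 1 and 2.

For item 2, a computable bound would make finite implementability decidable by exhaustive search, contrary to Theorem 2.

For item 3, applying such a condition to $F_D$ would decidably separate the systems with a periodic tiling from those with no tiling. ∎

**Corollary 2.** Extend $F_D$ to an instance $\hat F$ with $n$ agents and all linear orders. If agents 1 and 2 both have one of their two original orders, $\hat F$ takes the value given by $F_D$. Otherwise it takes the value $A$.

A blueprint for $F_D$ extends to one for $\hat F$: give each new agent a single action, and put $L_i(\theta)=S_i$ for every new type. Conversely, a blueprint for $\hat F$ restricts to one for $F_D$: fix a type and a listed action for each new agent, and forget the new types. Both operations preserve finiteness.

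Theorems 1 and 2 now give the claim for partial implementation, and Fact 1 gives it for full implementation. ∎

**Corollary 3.** Membership in $\Sigma^0_1$ follows by enumerating finite mechanisms. For hardness, add to each agent of $F_D$ a type $\star$ that is indifferent between all outcomes. Extend $F_D$ to $F$ by
$$F(\theta,\star)=F_D(\theta,0)\cup F_D(\theta,1),\quad F(\star,\tau)=F_D(0,\tau)\cup F_D(1,\tau),\quad F(\star,\star)=A.$$

Type $\star$ never deletes an action. So the surviving profiles are $U_1(\theta)\times S_2$ at $(\theta,\star)$ and $S_1\times U_2(\tau)$ at $(\star,\tau)$. If a finite mechanism partially implements $F$ in the iterated sense, then
$$g\big(U_1(\theta)\times U_2(\tau)\big)\subseteq F(\theta,\star)\cap F(\star,\tau)=F_D(\theta,\tau).$$
By Fact 2 and Lemma 1, $D$ has a periodic tiling.

Conversely, given a periodic tiling, use the mechanism of Appendix C. At each profile involving $\star$, the surviving actions yield only the required classes, and the displays yield those classes in full.

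At $(\theta,\tau)$, all wrongly marked actions are deleted in the first round. By Step 1 of Appendix C, each correctly marked display is the unique best reply to a correctly marked display of the other agent. By induction on rounds, none of these displays is deleted. The surviving outcomes are therefore exactly $F_D(\theta,\tau)$. ∎

## E Proof of Theorem 3

Consider deterministic two-counter machines started with both counters at zero. By Minsky's simulation of Turing machines [12], no decidable set contains all machines that halt and reject while excluding all that halt and accept. Throughout, $j=3-i$.

**Step 1: normal form.** By inserting steps that leave the counters unchanged, and by storing parities in the state, we may assume the following.

- Each state has a *phase* in $\mathbb Z_4$, which increases by one at each transition. The initial state $q_0$ has phase 0.
- The states of even phase form $Q_1$ and act on counter 1. The others form $Q_2$ and act on counter 2.
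- A non-halting state $q$ adds $\mathrm{op}(q)\in\{-1,0,1\}$ to its counter. Its successor depends only on whether the new value is zero.
- During the run no counter becomes negative, and whenever $q$ is entered, its counter has a fixed parity $\mathrm{par}(q)$.

**Step 2: two stacks.** Stack $i$ has alphabet $\Gamma_i=\{\bot,0,1\}\cup Q_j$. The *data* symbols $\bot,0,1$ have parities $0,0,1$. A counter value $v$ is written as the word $\bar v=\bot1010\cdots$ of length $v+1$, with the top on the right.

A rule $\mathrm{push}(z,x\mid y)$ for stack $i$ changes its content from $wz$ to $wzx$, provided the top of stack $j$ is $y$. A rule $\mathrm{pop}(z,x\mid y)$ changes $wzx$ to $wz$ under the same proviso.

Stack 2 has the starting rule $\mathrm{push}(\bot,q_0\mid\bot)$. For each non-halting $q\in Q_i$, stack $i$ has the following rules, where $z$ ranges over data symbols.

- **(R1)** $\mathrm{pop}(z,q'\mid q)$, for each $q'$ whose phase is one less than that of $q$.
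- **(R2)** If $\mathrm{op}(q)=1$: $\mathrm{push}(z,x\mid q)$, where $z$ has parity $\mathrm{par}(q)$ and $x\in\{0,1\}$ has the other parity. If $\mathrm{op}(q)=-1$: $\mathrm{pop}(z,x\mid q)$, where $x\in\{0,1\}$ has parity $\mathrm{par}(q)$ and $z$ has the other parity.
- **(R3)** $\mathrm{push}(z,q^+\mid q)$, where $z$ has parity $\mathrm{par}(q)+\mathrm{op}(q)$. Here $q^+$ is the successor of $q$ on a zero value if $z=\bot$, and on a non-zero value otherwise.

Every rule has $x\ne z$, $x\neq\bot$ and $y\ne0$. No pair $(x,y)$ occurs in both a push rule and a pop rule of the same stack. When $x$ is a state, this is because phases are taken modulo 4.

From $(\bot,\bot)$ only the starting rule applies. Suppose next that stack $i$ holds $\bar v_i$ and stack $j$ holds $\bar v_jq$, where $(q,v_1,v_2)$ occurs in the run and $q\in Q_i$ is non-halting. The only possible continuation is the following.

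1. If $\mathrm{op}(q)\ne0$, (R2) updates the counter. The parities prevent this step from being skipped or repeated.
2. (R3) pushes the correct successor $q^+$ on stack $i$. No rule for stack $i$ then applies.
3. If $q^+$ is halting, no rule applies at all. Otherwise (R1) removes $q$ from stack $j$, which gives the configuration for the next step of the run.

Let $R$ be the set of configurations reachable from $(\bot,\bot)$. If the machine accepts, some member of $R$ has an accepting state on top of a stack. If it rejects, $R$ is finite and has no such member.

**Step 3: the instance.** Put $\Theta_i=\Gamma_i$ and $A=\Gamma_1\times\Gamma_2\times\{0,1\}$. Let $F(x_1,x_2)=\{(x_1,x_2,b):b\in B\}$, where
$$B=\begin{cases}\{1\}&\text{if }x_1=x_2=\bot,\\ \{0\}&\text{if $x_1$ or $x_2$ is an accepting state},\\ \{0,1\}&\text{otherwise.}\end{cases}$$

Consider type $x$ of agent $i$ and an outcome with $i$-th component $z$, $j$-th component $y$ and bit $b$. If $z\ne x$ and stack $i$ has no rule with parameters $(z,x\mid y)$, the utility is $-1$. In all other cases, it is $b$ if stack $i$ has some rule $\mathrm{push}(\cdot,x\mid y)$, and $1-b$ if not.

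Different types have different preferences: among outcomes with $y=0$, type $x$ gives non-negative utility exactly to those with $z=x$. For the linear version, refine each type's ranking to a linear order, breaking ties first in favour of outcomes with $z=x$.

**Step 4: if the machine accepts, no bounded mechanism partially implements $F$.** Suppose one does, in any of the settings of the theorem. Then, for each type, every mixed action is covered in expected utility by a mixture of undominated actions. In the linear version this holds because the orders refine the utilities.

Unravelling as in Appendix A gives mixed actions $\sigma_i^w$, for $w\in\Gamma_i^+$, such that $\sigma_i^w$ is supported on $U_i(\mathrm{last}(w))$ and $\sigma_i^{wx}$ covers $\sigma_i^w$ for type $x$. The lottery produced by $(\sigma_1^{w_1},\sigma_2^{w_2})$ is supported on $F(\mathrm{last}(w_1),\mathrm{last}(w_2))$. Let $p(w_1,w_2)$ be the probability that its bit is 1.

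Take a rule for stack $i$ with parameters $(z,x\mid y)$. Compare the two configurations in which stack $i$ holds $wz$ and $wzx$, while stack $j$ holds a fixed word ending in $y$. The expected utility of type $x$ is at least as large at the second as at the first. At both configurations, this utility equals $p$ for a push rule and $1-p$ for a pop rule. In either case, applying the rule does not decrease $p$.

But $p(\bot,\bot)=1$, whereas $p=0$ when an accepting state is on top of a stack. This is a contradiction.

**Step 5: if the machine rejects, a finite deterministic mechanism partially implements $F$.** Let $S_i$ consist of the contents of stack $i$ that occur in $R$, together with a new action $x^*$ for each $x\in\Gamma_i\setminus\{\bot\}$. Write $\bot^*$ for the word $\bot$. The mark of a word is its top symbol, and the mark of $x^*$ is $x$. The outcome of $(s_1,s_2)$ consists of the two marks and a bit, which is 1 iff $(s_1,s_2)\in R$.

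Fix a type $x$ of agent $i$ and an action $s$ with mark $z\ne x$. Put $s'=sx$ if $s$ is a word and $sx\in S_i$, and $s'=x^*$ otherwise. Let $r$ be an action of agent $j$ with mark $y$. We write pairs with agent $i$'s component first.

- *There is no rule $(z,x\mid y)$.* Then $s$ yields $-1$ and $s'$ yields at least $0$. This case occurs for $r=0^*$.
- *There is a push rule $(z,x\mid y)$.* Both utilities equal the bit. If $(s,r)\in R$, then $(sx,r)\in R$, so $s'=sx$ and $(s',r)\in R$.
- *There is a pop rule $(z,x\mid y)$.* Both utilities equal one minus the bit. If $(s',r)\in R$, then $s'=sx$ because $x\ne\bot$, and hence $(s,r)\in R$.

Thus $s'$ dominates $s$. In the linear version, the tie-breaking makes this dominance strict. So, in every setting, each undominated action of type $x$ has mark $x$.

The only action with mark $\bot$ is $\bot$, and $(\bot,\bot)\in R$. An action marked by an accepting state occurs in no member of $R$. Hence the mechanism partially implements $F$.

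By Steps 4 and 5, deciding any of the partial implementation problems would separate rejecting from accepting machines. Fact 1, which also holds under Definition 7, gives the result for full implementation. ∎
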